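# EXACT INFRARED EXPANSION OF THE MASSLESS INTEGRABLE FLOWS ENTERING THE MINIMAL MODELS FROM $\phi_{31}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flows into the minimal model $M_p$ from $M_{p+1}$ and from the $\mathbf Z_{p-1}$ parafermions have been found numerically to carry opposite $\phi_{31}$ couplings. We prove this from the Thermodynamic Bethe Ansatz equations, for every $p\ge4$ and to all orders in the infrared expansion. For even $p$ the two expansions are exchanged by $r^{-4/p}\to-r^{-4/p}$. For odd $p$ the parafermionic expansion is a pure power series in $r^{-4/p}$, and the two flows differ by the same sign change together with exactly one CDD factor. The leading coefficients are computed in closed form.

## 1 Introduction

The ground state energy of a massless integrable theory on a circle is encoded in Thermodynamic Bethe Ansatz (TBA) equations. At large radius it is usually compared with an infrared (IR) effective action, which for the theories considered here is
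$$\mathcal A=\mathcal A_{M_p}+\int d^2x\,\big(g\,\phi_{31}+t\,T\bar T+\dots\big).\tag{1}$$
This action is not renormalizable, so the comparison is normally limited to a few orders. Two well-known flows are described by it:

1. $\mathcal MA^{(+)}_{p+1}$, the massless $\phi_{13}$ perturbation of $M_{p+1}$ [2];
2. $H^{(\pi)}_{p-1}$, the massless perturbation of the $\mathbf Z_{p-1}$ parafermions [3].

Klassen and Melzer [4] argued that for $p=4$ the two flows have opposite $g$. Feverati, Quattrini and Ravanini [1] found the same for $5\le p\le9$ by fitting TBA data. They also noticed that $t$ seems to vanish in $H^{(\pi)}_{p-1}$ for odd $p$. The first IR corrections of massless flows have been studied with conjectured nonlinear integral equations as well [5].

Ahn and Bajnok [6] enlarged the family by a left-right CDD factor. Recently Lencsés and Trombitás [7] conjectured, on the basis of further fits, that the $H^{(\pi)}$ flows are pure $\phi_{31}$ perturbations. In their picture the $\mathcal MA^{(+)}$ flows also contain the $T\bar T$ family, with sign $-\sin(\pi p/2)$.

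In this letter we prove the corresponding statements about the ground state energy, to all orders. The TBA equations are our starting point; we do not derive them from field theory.

We use the periodicity of Y-systems [8], the ODE/IM correspondence [9] and a contraction argument of the type given in [10]. In Section 5 we adapt the method of Bajnok and Janik and of Bajnok [11], who expressed the first ultraviolet coefficient of the Lee–Yang TBA through the tail of a kink. The new ingredient is the all-order matching of Section 4.

## 2 TBA equations for the $\mathcal MA^{(+)}$ and $H^{(\pi)}$ models

Let $p\ge4$, $m=p-3$ and $s(\theta)=1/(2\pi\cosh\theta)$. Both diagrams consist of a chain $1,\dots,m$ and two nodes $\pm$. Node $+$ is attached to $1$ and node $-$ to $\sigma1$, where

- $\sigma a=a$ for $H^{(\pi)}_{p-1}$ (diagram $D_{p-1}$);
- $\sigma a=m+1-a$ for $\mathcal MA^{(+)}_{p+1}$ (diagram $A_{p-1}$).

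With $l$ the incidence matrix, the equations are
$$\varepsilon_a=\nu_a-\sum_b l_{ab}\,s*L_b,\qquad L_a=\log(1+e^{-\varepsilon_a}),\qquad c(r)=\frac3{\pi^2}\int(\nu_+L_++\nu_-L_-)\,d\theta.\tag{2}$$
Here $\nu_\pm=\frac r2e^{\pm\theta}$, the other $\nu_a$ vanish, and $r=MR$.

We also allow a real link $l_{+-}=l_{-+}=\tau$. The original flows have $\tau=0$, and $\tau=1$ is the CDD deformation of [6,7]. We write $c^H_\tau$ and $c^A_\tau$ for the two scaling functions. They refer to the solution for which $\varepsilon-\nu$ stays bounded as $r\to\infty$; its existence and uniqueness are proved below. Put $c_p=1-6/(p(p+1))$.

**Theorem 1.**

(a) *For either diagram and every $\tau$, $c(r)$ has a complete asymptotic expansion in powers of $r^{-2/p}$, with coefficients polynomial in $\log r$. For odd $p$ there are no logarithms.*

(b) *Let $\tau_p=\sin(\pi p/2)$. There are polynomials $K_n$ in $\log r$, constant for odd $p$ and of degree at most $2n/p$ for even $p$, such that*
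$$c^H_0(r)\sim c_p+\sum_{n\ge2}K_n\,r^{-4n/p},\qquad c^A_{\tau_p}(r)\sim c_p+\sum_{n\ge2}(-1)^nK_n\,r^{-4n/p}.\tag{3}$$

(c) *For either diagram and all $\tau,\tau'$,*
$$c_\tau(r)=\frac r{\tilde r}\,c_{\tau'}(\tilde r)+O(r^{-6}),\qquad \tilde r=r-\frac{2\pi}3(\tau-\tau')\frac{c_\tau(r)}r.\tag{4}$$

Equation (4) is the $T\bar T$ flow of [12]. For odd $p$, it shows that the $r^{-2}$ term of $\mathcal MA^{(+)}_{p+1}$ is $-\frac{2\pi}3\tau_p\,c_p^2\,r^{-2}$. By (3), $H^{(\pi)}_{p-1}$ then has none of the terms $r^{-2},r^{-6},r^{-10},\dots$

**Theorem 2.** *Put $\gamma(x)=\Gamma(x)/\Gamma(1-x)$ and*
$$\Omega=\frac{\sqrt\pi\,\Gamma(\frac p2)}{\Gamma(\frac{p+3}2)},\qquad U_2=-\frac{3(p+3)}{2(p+2)(p+4)},\qquad U_3=\frac{4(p+3)(p+4)}{(p+2)^2(p+6)}.$$
*For $n=2$, $p\ge5$, and for $n=3$, $p\ge5$, $p\ne6$,*
$$K_n=\frac{24n\,U_n^2}{p^4}\;\frac{\gamma(\frac{n-1}p)\,\gamma(\frac np)^2\,\gamma(\frac{n+1}p)}{\gamma(\frac{2n}p)}\;(2p\,\Omega)^{4n/p}.\tag{5}$$
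*For every even $p$, $K_{p/2}=\dfrac{8c_p^2}{3p}\log r+\mathrm{const}$.*

In particular $K_3\neq0$ for all $p\ge5$, so the sign change always appears at third order.

## 3 The IR kink

Write $F^{[k]}(u)=F(u+i\pi k/2)$. At $r=\infty$, with $u=\theta+\log(r/2)$ fixed and node $+$ renamed $0$, both systems become
$$\varepsilon_a=\delta_{a0}e^u-s*(L_{a-1}+L_{a+1}),\qquad 0\le a\le m,\qquad L_{-1}=L_{m+1}=0.\tag{6}$$
The usual dilogarithm calculation gives $\frac6{\pi^2}\int e^uL_0\,du=c_p$ [2]. We need the behaviour of the solution as $u\to+\infty$. We obtain it from the equation associated with the minimal model vacuum in [9],
$$\psi''=z^{p-2}(z+E)\psi,\qquad E=(e^u/\Omega)^{2/(p+1)}.$$

By Sibuya's theorem [13] there is a solution, entire in $z$ and $E$, that decays for $|\arg z|<\pi/(p+1)$. It has its WKB asymptotics in a sector three times as wide. Its rotations $\psi(\omega^kz;\omega^kE)$, with $\omega=e^{2\pi i/(p+1)}$, solve the same equation, and consecutive ones are independent. Hence
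$$f(u)=-E\,\psi'(0)/\psi(0)$$
is meromorphic, real for real $u$, has period $i\pi(p+1)$, and satisfies $f^{[2]}\ne f$ everywhere.

### 3.1 Properties of $f$

Multiply the differential equation by $\bar\psi$ and integrate along $\arg z=\alpha$, with $|\alpha|<\pi/(p+1)$. This gives
$$|\psi(0)|^2f/E=e^{-i\alpha}I_1+e^{ip\alpha}I_2+Ee^{i(p-1)\alpha}I_3,\qquad I_j>0.$$
Taking $\alpha=0$ shows that $f$ has poles only at $E<0$, that $f/E>0$ at $E=0$, and that $\mathrm{Im}(f/E)\ge0$ for $\mathrm{Im}\,E\ge0$. Taking $\alpha=-\arg E/p$ shows that
$$\mathrm{Im}\,f>0\qquad\text{for }0<\mathrm{Im}\,u<\pi p/2.\tag{7}$$

For large $E$ put $z=E^{-1/p}x$ and $\zeta=(\Omega e^{-u})^{2/p}$. The equation becomes $\psi_{xx}=x^{p-2}(1+\zeta x)\psi$.

Let $|\arg\zeta|\le\pi$. On the ray $\arg x=-\arg\zeta/(2p+1)$, both terms of the potential have phase at most $p\pi/(2p+1)<\pi/2$ in modulus. The quadratic form is therefore uniformly coercive. The energy estimate then bounds the remainder of the perturbation series in $\zeta$, and its derivative at $0$, by the first omitted power. Thus, as $\mathrm{Re}\,u\to+\infty$ and uniformly for $|\mathrm{Im}\,u|\le\pi p/2$,
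$$f\sim\mu\,\zeta^{-1}(1+\eta_1\zeta+\eta_2\zeta^2+\eta_3\zeta^3+\dots),\qquad \mu=p^{-2/p}\,\frac{\Gamma(1-1/p)}{\Gamma(1+1/p)}.\tag{8}$$

To compute the coefficients, substitute
$$w^{p/2}=\frac p2\int_0^xx'^{\,p/2-1}(1+\zeta x')^{1/2}dx',\qquad \chi=w_x^{1/2}\psi.$$
The new potential is
$$w^{p-2}+\{w,x\}/(2w_x^2)=w^{p-2}+U_2\zeta^2+U_3\zeta^3w+O(\zeta^4).$$
The factor $w_x^{1/2}$ affects only $\eta_1$, which adds a constant to $f$. The unperturbed solution with $\chi_0(0)=1$ is proportional to $\sqrt w\,K_{1/p}(\frac2pw^{p/2})$. For $n=2,3$, first-order perturbation theory and the standard integral of a squared Bessel function give
$$\eta_n=\frac{U_n}\mu\int_0^\infty w^{n-2}\chi_0^2\,dw=U_n\,\frac{\sin(\pi/p)}{\pi}\,p^{2n/p-2}\,\frac{\Gamma(\frac{n-1}p)\Gamma(\frac np)^2\Gamma(\frac{n+1}p)}{\Gamma(\frac{2n}p)}.\tag{9}$$

### 3.2 Solution of the kink equations

Put $\Delta_k=f^{[k]}-f^{[-k]}$ and define the cross-ratios
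$$y_k=\frac{\Delta_{k-1}\Delta_{k+1}}{\Delta_1^{[k]}\Delta_1^{[-k]}},\qquad\text{so that}\qquad 1+y_k=\frac{\Delta_k^{[1]}\Delta_k^{[-1]}}{\Delta_1^{[k]}\Delta_1^{[-k]}}.\tag{10}$$
They satisfy $y_k^{[1]}y_k^{[-1]}=(1+y_{k-1})(1+y_{k+1})$ and $y_1=y_p=0$.

**Lemma 1.** *The functions $\varepsilon_a=-\log y_{p-1-a}$ solve (6).*

*Proof.* Work in the strip $|\mathrm{Im}\,u|\le\pi/2$. For $1\le k\le p-1$, (7) places $f^{[k]}$ and $f^{[-k]}$ in opposite closed half-planes, at least one of them strictly. So $\Delta_k\ne0$. The denominators in (10) and $\Delta_p=f^{[p]}-f^{[p+2]}$ are nonzero because $f^{[2]}\neq f$. Hence $y_2,\dots,y_{p-1}$ have neither zeros nor poles in the strip.

They have positive limits at $-\infty$. By (8), $y_2,\dots,y_{p-2}$ also have positive limits at $+\infty$. Poisson's formula for the bounded harmonic functions $\log|y_k|$ is then (6) for $a\ge1$.

Next, $y_{p-1}$ is bounded in the strip. By conjugation it suffices to take $\mathrm{Im}\,u\ge0$ and $\mathrm{Re}\,u$ large. Then $f^{[p]}$ lies in a half-plane $\vartheta\le\arg f\le\vartheta+\pi$ with $\pi p/(p+1)\le\vartheta\le\pi$. On the other hand, $\arg f^{[p-2]}$ is within $o(1)$ of $[\pi-2\pi/p,\pi-\pi/p]$. Therefore
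$$|f^{[p]}-f^{[p-2]}|\ge\mathrm{const}\,(|f^{[p]}|+|\zeta|^{-1}),$$
and (8) controls the other factors.

It follows that $\log|y_{p-1}|-\mathrm{Re}(s*L_1)$ is harmonic, zero on the edges, bounded above, and bounded at $-\infty$. By the Phragmén–Lindelöf principle and the Herglotz representation, it equals $-C\,\mathrm{Re}\,e^u$ for some $C\ge0$.

It remains to find $C$. For real $u$, $y_{p-1}$ is $\mathrm{Im}f^{[p]}$ times a factor of power size in $E$. On the ray $\arg z=-\pi/(p+1)$, the equation defining $f^{[p]}$ is $\Psi''=t^{p-2}(E-t)\Psi$, and $\Psi$ is a travelling wave at $t=\infty$. We have $f^{[p]}=E\Psi'(0)/\Psi(0)$, so $\mathrm{Im}f^{[p]}$ is $E$ times the conserved flux divided by $|\Psi(0)|^2$. By (8), $\Psi'(0)/\Psi(0)$ is of power size. The WKB barrier formula for the simple turning point $t=E$ [14] then gives
$$\log|\mathrm{Im}f^{[p]}|\sim-2\int_0^E\sqrt{t^{p-2}(E-t)}\,dt=-\Omega E^{(p+1)/2}=-e^u.$$
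Thus $C=1$. ∎

## 4 IR expansion to all orders

We build a formal solution around the kink and join it to its mirror image. A stability estimate then shows that the true solution is close to the result.

### 4.1 Stability

Let $\mathcal F\varepsilon$ be the right-hand side of the integral equations (2). Fix $B$, and let $X$ be the set of continuous $\varepsilon$ with $|\varepsilon_a-\nu_a|\le B+\nu_a/2$.

**Lemma 2.** *There is a supremum norm with weights comparable to $1+\nu_a^3$ in which, for large $r$, $\mathcal F$ has Lipschitz constant $\varrho<1$ on $X$. Moreover $c$ and $\sup L_a$ are Lipschitz on $X$. All constants are independent of $r$.*

*Proof.* Let $v_a$ be the Perron vector of the Dynkin diagram, whose eigenvalue is less than $2$. Use the weights $v_a(1+\delta\nu_a^3)$.

On $X$ we have $|\partial L_a/\partial\varepsilon_a|\le\min(1,e^{B-\nu_a/2})$. For small $\delta$, the supremum of this bound times $1+\delta\nu_a^3$ is arbitrarily close to $1$. Since $\int s=\frac12$, the links of the Dynkin diagram give a contraction.

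For the link $\tau$ use $s(\theta-\theta')\le4\nu_\pm(\theta)\nu_\mp(\theta')/(\pi r^2)$. This link adds only $O(r^{-2})$ to the Lipschitz constant. The claims on $c$ and $L_a$ follow from the same bound on $\partial L_a/\partial\varepsilon_a$. ∎

Suppose that $\varepsilon^*-\nu$ is uniformly bounded and that $d=\|\mathcal F\varepsilon^*-\varepsilon^*\|\to0$. For $B$ large, $\mathcal F$ preserves the ball in $X$ of radius $d/(1-\varrho)$ around $\varepsilon^*$. So there is a solution with $\varepsilon-\nu$ uniformly bounded, it is unique, and its $c$ differs from that of $\varepsilon^*$ by $O(d)$.

### 4.2 The linear problem

Let $\mathcal B$ consist of the bounded continuous functions $h(u)$ that have an asymptotic expansion at $+\infty$ of the form
$$\hat h=h(\infty)+\check h,\qquad \check h=\sum_{\lambda>0}h_\lambda(u)e^{-\lambda u}.$$
Here the $h_\lambda$ are polynomials and the exponents have no finite accumulation point.

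Let $DF=F^{[1]}+F^{[-1]}$, acting term by term. The kernel of $D$ is spanned by the $e^{\lambda u}$ with $\lambda$ an odd integer. Put $W_a=1/(1+e^{\varepsilon_a})$, evaluated on the kink. By (8), $W_a\in\mathcal B$, and $W_0$ decays faster than any exponential.

**Lemma 3.** *If $h\in\mathcal B$, then $s*h\in\mathcal B$ and $D\,\widehat{s*h}=\hat h$. If $S_a\in\mathcal B$, the system*
$$b_a=s*(W_{a-1}b_{a-1}+W_{a+1}b_{a+1}+S_a),\qquad 0\le a\le m,\quad W_{-1}=W_{m+1}=0,$$
*has a unique bounded solution, and this solution lies in $\mathcal B$.*

*Proof.* Consider a kernel in $\mathcal B$ that decays exponentially at both ends. Convolution with it takes bounded functions with an expansion up to $O(e^{-Nu})$ to functions with an expansion up to $O(e^{-N'u})$, for any $N'<N$. To see this, write both factors as finite sums of terms $u^je^{-\lambda u}\mathbf 1_{u>0}$ plus a remainder, and integrate term by term.

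The principal parts of the meromorphically continued transform $\int(h-h(\infty))e^{zu}du$ encode $\check h$. Convolution with $s$ divides this transform by $2\cos(\pi z/2)$. This proves the first assertion.

The system has a unique bounded solution by contraction. For $a\ge1$, split $W_a=W_a(\infty)+(W_a-W_a(\infty))$. On the chain, the matrix $lW(\infty)$ is diagonalizable with eigenvalues $2\cos\alpha$, $0<\alpha<\pi$. The constant-coefficient system is therefore inverted by the kernels
$$\frac{\sinh\big((2-2\alpha/\pi)u\big)}{\pi\sin\alpha\,\sinh2u},$$
which are of the kind just considered. Since $W-W(\infty)$ decays exponentially, each substitution of $b$ into the inverted equation extends its expansion by a fixed amount. Finally $b_0=s*(W_1b_1+S_0)\in\mathcal B$. ∎

### 4.3 The formal solution

Put
$$\xi=(2/r)^{2/p},\qquad\Lambda=2\log(r/2),\qquad u=\theta+\Lambda/2,\qquad v=\Lambda-u.$$
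Then $\nu_+=e^u$ and $\nu_-=e^v$. We add an auxiliary index $m+1$ and extend $\sigma$ to $0,\dots,m+1$ by the same formulas.

We seek formal series $b_a=\sum_j\xi^jb_{a,j}(u)$ with $b_a=s*h_a$. Each $h_{a,j}$ is to be a polynomial in $\Lambda$ with coefficients in $\mathcal B$. Define
$$P_a(u)=\check b_{\sigma a}(v),\qquad G_a=b_a+P_a,\qquad J=s*L_0,$$
$$L_0=\log\big(1+e^{-e^u-G_0+\tau\check J(v)}\big),\qquad L_a=\log(1+e^{-G_a})\quad(1\le a\le m),$$
with all other $L_a$ zero.

Here $e^{-\lambda v}$ means $\xi^{p\lambda}e^{\lambda u}$, and all exponents will be multiples of $1/p$. Thus $P_{a,j}$ is a finite sum of growing terms, with exponents at most $j/p$, and it is determined by lower orders. The equations are
$$h_a+DP_a+L_{a-1}+L_{a+1}=0,\qquad0\le a\le m+1.\tag{11}$$

**Lemma 4.** *Equations (11) have a unique solution whose order zero is the kink. It has the following properties.*

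(i) *For $1\le a\le m$, $\hat G_a(u+i\pi p/2)=\hat G_{m+1-a}(u)$. These series contain only terms $e^{2nu/p}$, with no powers of $u$.*

(ii) *The series $\check b_0$ and $\check b_{m+1}$ may in addition contain terms $e^{-\lambda u}$ with $\lambda$ an odd integer. Their coefficients are constant in $u$ for odd $p$, and at most linear for even $p$.*

(iii) *$b_a(\infty)=b_{m+1-a}(\infty)$ for all $a$.*

*Proof.* First suppose that (11) is solved through some order. Since $\hat L_0=0$, the series $Y_a=e^{-\hat G_a}$ obey
$$Y_a^{[1]}Y_a^{[-1]}=(1+Y_{a-1})(1+Y_{a+1}),\qquad Y_0=Y_{m+1}=0.$$
The periodicity theorem for this system [8] states that $Y_a^{[m+3]}=Y_{m+1-a}$. It is an identity between subtraction-free rational functions, so it applies to series with positive leading terms. This gives (i), since iterating it gives the period $i\pi p$. Properties (ii) and (iii) follow from $D\hat G_0=-\hat L_1$ and $D\hat G_{m+1}=-\hat L_m$.

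Now suppose that the orders below $j$ are known. At order $j$, (11) is the system of Lemma 3, followed by an explicit formula for $b_{m+1,j}$. The source $S_a$ is minus the $\xi^j$ coefficient of the left-hand side of (11), computed with $b_{a,j}=0$.

This source is bounded at $-\infty$ and has an expansion at $+\infty$. By (i), its term of exponent zero contains no power of $u$. We must show that it has no growing terms.

Truncate $b$ below order $j$. Then
$$\hat G_a=b_a(\infty)+\check b_a(u)+\check b_{\sigma a}(v).$$
Write $\xi=e^{-(u+v)/p}$ and $\Lambda=u+v$. By (iii), $\hat G$ is invariant under $u\leftrightarrow v$, $a\to\sigma a$. So is the residual $D\hat G_a+\hat L_{a-1}+\hat L_{a+1}$.

Expand this residual in monomials $e^{-(\alpha u+\beta v)/p}$ with polynomial coefficients. Such a monomial has order $\xi^\beta$, so all terms with $\beta<j$ vanish. By symmetry, all terms with $\alpha<j$ vanish too. The growing terms of $S_a$ are those with $\alpha<\beta=j$, so there are none. Lemma 3 completes the induction. ∎

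### 4.4 Proof of Theorem 1(a)

A superscript $N$ denotes truncation to orders below $N$, and $\tilde O$ ignores powers of $\Lambda$. Define
$$Q_a(\theta)=b^N_a(u)+b^N_{\sigma a}(v)-b^N_a(\infty)=s*H_a,\qquad H_a=h^N_a(u)+h^N_{\sigma a}(v)-h^N_a(\infty).$$
By (iii), $Q_a(-\theta)=Q_{\sigma a}(\theta)$. Take as an approximate solution
$$\varepsilon^*_a=Q_a\quad(1\le a\le m),\qquad \varepsilon_+^*=e^u+Q_0-\tau J^N(v),\qquad\varepsilon_-^*(\theta)=\varepsilon_+^*(-\theta).$$
The difference $\varepsilon^*-\nu$ is uniformly bounded.

Let $\theta\le0$, so that $u\le\Lambda/2\le v$. Replacing the functions of $v$ by their expansions gives
$$Q_a=G_a^N+\tilde O(\xi^{N/2}),\qquad H_a=h_a^N+DP_a^N+\tilde O(\xi^{N/2}),$$
and similarly for $J^N(v)$.

In this region the terms of order $\xi^j$ are $\tilde O(\xi^{j/2})$. All derivatives of $\log(1+e^{-\varepsilon})$ are bounded. Taylor's formula therefore gives $L_a[\varepsilon^*]=L_a^N+\tilde O(\xi^{N/2})$ for $0\le a\le m$, where $0$ stands for $+$. Also $L_-[\varepsilon^*]=O(e^{-r/2})$.

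By (11), the following quantities are then $\tilde O(\xi^{N/2})$ for $\theta\le0$:
$$H_a+\sum_bl_{ab}L_b\quad(1\le a\le m),\qquad H_0+L_1,\qquad H_{m+1}+L_m.$$
Reflection extends these estimates to all $\theta$. In the same way $L_--L_0^N(v)=\tilde O(\xi^{N/2})$ everywhere.

Convolving with $s$ shows that $\|\mathcal F\varepsilon^*-\varepsilon^*\|=\tilde O(\xi^{N/2})$. By Section 4.1,
$$c(r)=\frac6{\pi^2}\sum_{j<N}\xi^j\int e^uL_{0,j}\,du+\tilde O(r\,\xi^{N/2}).\tag{12}$$
Since $N$ is arbitrary, this is a complete asymptotic expansion. The variable $\Lambda$ enters only through the linear terms in (ii), so it is absent for odd $p$. ∎

### 4.5 Proof of Theorem 1(b)

Let $\iota$ multiply $e^{-2nu/p}$ by $(-1)^n$, leaving powers of $u$ and $\Lambda$ unchanged. By (i),
$$\check b_{m+1-a}=\iota\check b_a\qquad(1\le a\le m).\tag{13}$$
We need the analogous statement for the end nodes.

Take alternating sums of (11) over even $a$. The $L$ terms telescope to zero. What remains equates a bounded function to a finite sum of growing terms, so both vanish. Thus
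$$\sum_{a\text{ even}}(-1)^{a/2}b_a=0,\tag{14}$$
where $0\le a\le m+1$.

*Odd $p$.* Now $m$ is even, and (14) reads $b_0=b_2-b_4+\dots$. Hence $\check b_0$ contains no odd integer exponents.

The alternating sum over $a=m+1,m-1,\dots,1$ leaves the single term $(-1)^{m/2}L_0=-\tau_pL_0$. It gives
$$b_{m+1}-\tau_pJ=b_{m-1}-b_{m-3}+\dots$$
Comparing the two sums by means of (13), we find
$$\check b_{m+1}-\tau_p\check J=\iota\check b_0.\tag{15}$$

*Even $p$.* Now $\tau_p=0$, and we claim that (15) still holds. On exponents that are not odd integers, $D$ is invertible, and (15) follows from (i).

On odd integer exponents $\iota$ acts as $(-1)^{p/2}$. By (13), the interior terms of (14) cancel there in pairs $a\leftrightarrow m+1-a$, any unpaired term being zero. What is left is $\check b_{m+1}=(-1)^{p/2}\check b_0$ on these exponents, which is (15).

*Conclusion.* We have $D\check J=\hat L_0=0$. Equations (11) for $0\le a\le m$ therefore involve the tails only through
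$$P_0-\tau\check J(v),\quad P_1,\quad\dots,\quad P_m.$$
For diagram $D$ with $\tau=0$, these are $\check b_a(v)$. For diagram $A$ with $\tau=\tau_p$, they are $(\iota\check b_a)(v)$, by (13) and (15).

In both cases only the exponents $2n/p$ occur, and $e^{-2nv/p}=\xi^{2n}e^{2nu/p}$. So only even powers of $\xi$ arise, and $\xi^2\to-\xi^2$ at fixed $\Lambda$ turns one recursion into the other. Uniqueness and (12) give (3).

Each new power of $\Lambda$ comes with at least one factor $\xi^p$, which bounds the degree of $K_n$. Finally, $\eta_1$ drops out of the cross-ratios, so the kink has no term $e^{-2u/p}$. Hence the order $\xi^2$ vanishes and the sums in (3) start at $n=2$. ∎

### 4.6 Proof of Theorem 1(c)

Let $\varepsilon$ be the solution at $(\tau,r)$. By uniqueness it is reflection symmetric, so $\int\nu_\pm L_\pm\,d\theta=\pi^2c_\tau/6$. Since $|s(\theta)-e^{\pm\theta}/\pi|\le e^{\pm3\theta}/\pi$, we have
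$$s*L_\mp=\frac{2\pi c_\tau}{3r^2}\,\nu_\pm+O(r^{-6}\nu_\pm^3).$$
Thus $\varepsilon$ solves the system at $(\tau',\tilde r)$ up to a residual of norm $O(r^{-6})$. Evaluated on $\varepsilon$, the functional $c$ of that system equals $(\tilde r/r)c_\tau(r)$. Lemma 2 gives (4). ∎

## 5 Exact coefficients

Throughout this section we use diagram $D$ with $\tau=0$.

### 5.1 The coefficients $K_2$ and $K_3$

The order $\xi^2$ vanishes, so the equations at orders $\xi^{2n}$, $n=2,3$, are linear. Dropping the order index, they read
$$b=s*h,\qquad h=lW(b+P)-DP,$$
where $l$ is now the incidence matrix of the nodes $0,\dots,m$.

Following [11], we pair this equation with the derivative $q=\varepsilon'$ of the kink. Put $T=s*(Wq)$, so that $q_a=\delta_{a0}e^u+(lT)_a$. The symmetry of $s$ gives $\int Wq\cdot b=\int T\cdot h$. This rearranges to
$$\int e^uW_0(b_0+P_0)\,du=\int(Wq\cdot P-T\cdot DP)\,du.$$

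Write $P=\sum_\lambda P_\lambda e^{\lambda u}$. In the cases covered by (5), no $\lambda$ is an odd integer. Insert $e^{zu}$ on the right and continue each term analytically in $z$. The term $P_\lambda$ contributes
$$\Big[2\cos\tfrac{\pi(\lambda+z)}2-2\cos\tfrac{\pi\lambda}2\Big]\,P_\lambda\cdot\int Te^{(\lambda+z)u}du\;\xrightarrow[z\to0]{}\;\pi\sin\tfrac{\pi\lambda}2\;P_\lambda\cdot T_\lambda,$$
where $T_\lambda$ is the coefficient of $e^{-\lambda u}$ in $T$.

Only $\lambda=2n/p$ survives. Indeed $T_{2/p}=0$, and for $n=3$ the coefficient $P_{4/p}$ comes from the vanishing order $\xi^2$.

For this $\lambda$, let $A_a$ be the coefficient of $e^{-\lambda u}$ in the kink. Then $T_{0,\lambda}=0$, and for $a\ge1$,
$$P_{a,\lambda}=A_a,\qquad T_{a,\lambda}=-\frac{\lambda W_a(\infty)A_a}{2\cos(\pi\lambda/2)}.$$
Since $L_{0,2n}=-W_0(b_0+P_0)$, equation (12) gives
$$K_n=2^{2\lambda}\,\frac{3\lambda}\pi\,\tan\frac{\pi\lambda}2\,\sum_{a=1}^mW_a(\infty)A_a^2.\tag{16}$$

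Put $\varphi=\pi/p$, $k=p-1-a$, $\eta=\eta_n\Omega^\lambda$ and $R_k=\sin(k(n-1)\varphi)/\sin(k\varphi)$. Linearizing the two formulas (10) gives
$$A_a=\eta\,[R_{k-1}+R_{k+1}-2R_1\cos kn\varphi],\qquad W_a(\infty)A_a=2\eta\,[R_k\cos n\varphi-R_1\cos kn\varphi].$$
The product vanishes at $k=0,1,p-1$, so we may sum over $0\le k\le p-1$. We have $R_k=1$ for $n=2$ and $R_k=2\cos k\varphi$ for $n=3$. Orthogonality of the cosines gives
$$\sum_aW_a(\infty)A_a^2=2p\,\eta^2\,\frac{\sin(n-1)\varphi\;\sin(n+1)\varphi}{\sin^2\varphi}.$$
Inserting this and (9) into (16), and using $\Gamma(x)^2=\pi\gamma(x)/\sin\pi x$, we obtain (5).

### 5.2 The logarithm

Let $p$ be even. Write $[F]$ for the coefficient of $e^{-u}$ in the expansion of a kink function, and put $d_k=[\log\Delta_k]$. The series (8) has period $i\pi p$, so $d_{p-1}=(-1)^{p/2}d_1$. For even $k$, (10) gives
$$[\log y_k]=d_{k-1}+d_{k+1}-2(-1)^{k/2}d_1,\qquad[\log(1+y_k)]=-2(-1)^{k/2}d_1.$$
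In particular $[L_1]=2(-1)^{p/2}d_1$.

By (6), $\log y_{p-2}-\log y_{p-4}+\dots=s*L_0$. The coefficient of $e^{-u}$ is $p(-1)^{p/2}d_1$ on the left and $\pi c_p/6$ on the right. Therefore $[L_1]=\pi c_p/(3p)$.

Since $D(ue^{-u})=\pi e^{-u}$, the tail $\check b_{0,0}$ contains $\beta ue^{-u}$ with $\beta=-c_p/(3p)$. The first dependence on $\Lambda$ is thus the term $\beta\Lambda\xi^pe^u$ in $P_0$.

This term rescales the driving term, so it translates the kink and adds $\beta\Lambda\xi^pL_0'$ to $L_0$. Its contribution to (12) is $-\beta c_p\Lambda\xi^p$. As $\Lambda\xi^p=8r^{-2}\log(r/2)$, Theorem 2 follows. ∎

### 5.3 Comparison with the published fits

The table lists values of the closed formulas next to the fits in Table 1 of [1]. The fits for $K_2$ and $K_3$ are those of $H^{(\pi)}_{p-1}$.

| $p$ | $K_2$ | fit | $K_3$ | fit | $r^{-2}$ term of $\mathcal MA^{(+)}_{p+1}$ | fit |
|---|---|---|---|---|---|---|
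| 5 | 0.57582 | 0.57582(2) | −0.9462 | −0.946(1) | −1.3404 | −1.340(6) |
| 6 | 0.22691 | 0.22690(8) | | | | |
| 7 | 0.11939 | 0.11938(9) | 0.8423 | 0.842(7) | 1.6696 | 1.66(3) |
| 8 | 0.07203 | 0.07203(1) | 0.3503 | 0.350(2) | | |
| 9 | 0.04731 | 0.04730(6) | 0.1944 | 0.194(3) | −1.8245 | −1.8(0) |

The logarithmic coefficients $8c_p^2/(3p)$ are $0.3265$ for $p=6$ and $0.2801$ for $p=8$. The fitted moduli are about $0.327$ and $0.28$.

Three of the four signs printed in [1] for these logarithms are opposite to ours, as they would be if the logarithm there were $\log(1/r)$. The two $p=8$ entries also differ from each other in sign, contrary to (3) and to the text of [1].

Our sign has an independent check. Formula (5) gives $(p-6)K_3\to\frac43c_6^2$ as $p\to6$. Cancelling this pole against an $r^{-2}$ term leaves $+\frac49c_6^2\,r^{-2}\log r$, in agreement with Theorem 2.

With $|g|=\kappa M^{-4/p}$ and $\Delta=1+2/p$, second-order conformal perturbation theory reads $K_2=3(2\pi)^{4\Delta-2}\gamma(\Delta)^2\gamma(1-2\Delta)\kappa^2$. Matching this with (5) gives, for both flows,
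$$\pi\kappa=\frac{3(p+3)}{p^2(p+2)}\sqrt{\gamma(1/p)\,\gamma(3/p)}\;\Big(\frac{p\,\Omega}\pi\Big)^{4/p}.$$
For $p=5$ this is $\kappa=0.048768$, as in Table 2 of [1]. The formula is the IR counterpart of the mass–coupling relation of [15], and we claim no priority for it.

## 6 Some comments on the S-matrices

The left-right S-matrices of the two flows differ by a rapidity shift $i\pi p/2$, which reverses the magnonic chain [1,6]. It was asked in [1] whether this shift is connected with the different $T\bar T$ couplings.

Section 4.5 shows that it is. The shift is a half period of the chain, and it changes the sign of $r^{-4/p}$. For even $p$ the end nodes follow the same rule, so the two expansions are exact opposites, logarithms included.

For odd $p$ the end nodes leave over the term $\tau_p\check J$ in (15). This is exactly one CDD link, with the sign $-\sin(\pi p/2)$ conjectured in [7]. For $p\equiv1\pmod4$, the link added in [6] cancels it. In that case the exact IR opposite of the parafermionic flow is the affine $\hat A$ flow, identified in [6] with the parafermionic sinh-Gordon model.

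## 7 Conclusions

The opposite signs found numerically in [1] are the first instance of relation (3), which holds for every $p\ge4$ and to all orders. For odd $p$, the parafermionic ground state energy has no terms beyond the powers of $r^{-4/p}$ generated by $\phi_{31}$.

The recursion (11) determines every coefficient, although only those of Theorem 2 have been evaluated in closed form. Our results concern asymptotic expansions of the ground state energy. The summability of these series and their extension to excited states are left open.
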